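# Embedded eigenvalues do not slow down linear inviscid damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Euler equations linearized at the shear flow $\tanh y$, Ren and Zhang split the first Fourier mode into a neutral mode, a slowly decaying term, and a term that decays at the Orr rates. We show that the slow term is absent, and we find the sharp Sobolev regularity, the sharp weights and the exact asymptotics. The result holds for a general class of monotone flows on the line, allowing unstable eigenvalues and embedded eigenvalues of any finite multiplicity. We also find the exact growth rate of the evolution group on $L^2$.

## 1. Introduction

The Fourier mode $\alpha>0$ of the 2D Euler equations, linearized at a shear flow $(u(y),0)$, $y\in\mathbb R$, solves
$$\partial_t\omega+i\alpha(u\omega+u''\psi)=0,\qquad (\alpha^2-\partial_y^2)\psi=\omega,\qquad \omega(0)=\omega_0. \tag{1.1}$$
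The *Orr rates* are $\|\psi\|_{H^1}=O(t^{-1})$ and $\|\psi\|_{L^2}=O(t^{-2})$.

### 1.1. Known results

For monotone flows without eigenvalues, the Orr rates were proved by Zillinger [16], Wei–Zhang–Zhao [14] and Jia [7]. Grenier–Nguyen–Rousset–Soffer [5] treated stable mixing layers with spectrally localized data. In the presence of embedded eigenvalues the following is known.

* **Ren and Zhang** [12] consider $u=\tanh y$, which has the embedded eigenvalue $0$ when $\alpha=1$. Put
$$a_0=\mathrm{p.v.}\!\int\frac{\omega_0(y)}{\sinh y}\,dy,\qquad b_0=\omega_0(0),\qquad \lambda=\frac{a_0+i\pi b_0}{2\pi i}.$$
For $n=1,2$ they prove
$$\|\psi(t)-\lambda\operatorname{sech}-a_0f_1(t)\|_{H^{2-n}}\le C\langle t\rangle^{-n}\|\omega_0/(u')^n\|_{H^{n+1}}, \tag{1.2}$$
where $\|f_1\|_{H^1}=o(1)$ and $\|f_1\|_{L^2}=o(t^{-1})$. Both [12] and [8] describe this as a loss of decay caused by the eigenvalue.

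* **Li, Ren, Wang and Zhang** [8] consider flows with $u'\asymp1$ and $u''\in H^4$ whose only eigenvalue is embedded. They show that the evolution is not uniformly bounded on $L^2$ or $L^\infty$, and that some solution grows at least linearly if the eigenvalue is multiple. For a simple eigenvalue they bound the non-modal part of $\psi$ by $O(t^{-1})$ in $L^2$.

* **Bian and Grenier** [3] work on the half-line and allow simple embedded eigenvalues. After subtracting the modes, they obtain pointwise $O(t^{-1})$ bounds on $\psi$ and $\partial_y\psi$ for bounded $y$. They remark that the rate for $\psi$ is $t^{-2}$ on the whole line. This anticipates our upper bounds locally in $y$, for simple eigenvalues.

* **Stepin** [13] obtained an eigenfunction expansion and a time-asymptotic formula in a channel.

### 1.2. The hyperbolic tangent flow

**Theorem 1.** *Let $u=\tanh y$, $n\in\{1,2\}$ and $t\ge0$. For $\alpha=1$,*
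$$\|\psi(t)-\lambda\operatorname{sech}\|_{H^{2-n}}\le C\langle t\rangle^{-n}\Big(\|\omega_0/(u')^n\|_{H^n}+\|\omega_0\|_{H^{n+1/2}(-1,1)}\Big). \tag{1.3}$$
*If the right side is finite, then $t^n$ times the left side has a limit as $t\to\infty$. The limit is positive unless $\omega_0\in\mathbb C\operatorname{sech}^3$. Neither the exponent $n+\frac12$ nor the power $n$ of $u'$ can be lowered.*

*For integers $\alpha\geq2$, with $C$ independent of $\alpha$,*
$$\sum_{l\le 2-n}\alpha^{2-l}\|\partial_y^l\psi(t)\|_{L^2}\le C\langle t\rangle^{-n}\sum_{l\le n}\alpha^{-l}\big\|\partial_y^l\big(\omega_0/(u')^n\big)\big\|_{L^2}. \tag{1.4}$$

Compared with (1.2), convergence to the neutral mode is faster by a full power of $t$. It needs one derivative fewer away from $y=0$, and half a derivative fewer at $y=0$. In particular, $f_1$ itself decays at the Orr rates. Estimate (1.4) is proved in [12] without the factors $\alpha^{-l}$ on the right.

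### 1.3. General monotone flows

Let $C_b^\infty$ denote the smooth functions that are bounded together with all derivatives. Call $u\in C^\infty(\mathbb R;\mathbb R)$ **admissible** if
$$0<u'\le C,\qquad \beta:=u''/u'\in C_b^\infty,\qquad \beta_\pm:=\lim_{y\to\pm\infty}\beta(y)\ \text{ exist}.$$
Examples are $\tanh(y/\ell)$, $\arctan y$, and every flow with $u'\asymp1$ and $u''\in H^\infty$.

The substitution $Y=\alpha y$ turns (1.1) into the same equation with $\alpha=1$, for the admissible flow $u_\alpha(Y)=\alpha u(Y/\alpha)$. So we take $\alpha=1$ and put
$$G=(1-\partial_y^2)^{-1},\qquad L=u+u''G,\qquad U(t)=e^{-itL}.$$
Here $L$ acts on $L^2$ with domain $\mathcal D(L)=\{\omega\in L^2:u\omega\in L^2\}$. Note that $\|\psi\|_{H^{2-n}}=\|\omega\|_{H^{-n}}$.

Let $E_c$ be the generalized eigenspace of $L$ at $c\in\mathbb C$, and let $E=\bigoplus_cE_c$. Our only spectral hypothesis is:

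**(FM)** Every real eigenvalue of $L$ has finite algebraic multiplicity.

This is clearly necessary for $\dim E<\infty$. By Proposition 3.2, it holds automatically if all zeros of $u''$ have finite order.

Write $\|\omega\|_{X_n}=\|\omega/(u')^n\|_{H^n}$.

**Theorem 2.** *Let $u$ be admissible and satisfy (FM). Then $\dim E<\infty$ and $E\subset H^\infty$. There is an operator $W$ that maps $H^s$ boundedly onto $H^s$ with kernel $E$ for every $s\in\mathbb R$, is bounded on $X_1$ and $X_2$, and satisfies*
$$WU(t)=e^{-itu}W.$$

The real eigenvalues have the form $c_j=u(y_j)$. Let $m_j=\dim E_{c_j}$. Fix bounded open intervals $I_j\ni y_j$ and set
$$\|\omega\|_{Y_n}=\|\omega\|_{X_n}+\sum_j\|\omega\|_{H^{n+m_j-1/2}(I_j)}.$$

**Theorem 3.** *Under the same hypotheses, the following hold for $t\geq0$.*

*(a) There is a projection $\Pi$ onto $E$, bounded on every $H^s$, such that*
$$\|(I-\Pi)\omega(t)\|_{H^{-n}}\le C\langle t\rangle^{-n}\|\omega_0\|_{X_n},\qquad n=0,1,2.$$

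*(b) There is a bounded linear map $P:Y_1\to E$ such that $\tilde\psi(t)=GU(t)(\omega_0-P\omega_0)$ satisfies*
$$\|\tilde\psi(t)\|_{H^{2-n}}\le C\langle t\rangle^{-n}\|\omega_0\|_{Y_n},\qquad n=1,2.$$

*(c) Let $\omega_+=W\omega_0$. As $t\to\infty$, with convergence in $L^2$,*
$$te^{itu}\partial_y\tilde\psi\to-\frac{i\omega_+}{u'}\quad(\omega_0\in Y_1),\qquad t^2e^{itu}\tilde\psi\to\frac{\omega_+}{(u')^2}\quad(\omega_0\in Y_2).$$
*For $\omega_0\in Y_n$ we have $t^n\|\tilde\psi\|_{H^{2-n}}\to\|\omega_+/(u')^n\|_{L^2}$, which is positive unless $\omega_0\in E$.*

*(d) For all large $\alpha$, the flow $u_\alpha$ satisfies (FM) and has $E=0$, and the constant in (a) is independent of $\alpha$.*

**Theorem 4.** *Under the same hypotheses:*

*(a) For each $j$ and each $\sigma\in(0,2)$ there is a compactly supported $\omega_0$, smooth away from $y_j$ and in $H^s$ for all $s<\sigma+m_j-\frac12$, such that*
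$$\liminf_{t\to\infty}t^\sigma\|GU(t)(\omega_0-e)\|_{L^2}>0\qquad\text{for every }e\in E.$$
*Thus the exponents $n+m_j-\frac12$ cannot be lowered.*

*(b) Suppose $\inf u'=0$, $n\in\{1,2\}$, $\rho<n$ and $s\geq0$. Then no estimate $\operatorname{dist}_{H^{-n}}(\omega(t),E)\le C\langle t\rangle^{-n}\|\omega_0/(u')^\rho\|_{H^s}$ holds for all $\omega_0\in C_c^\infty$ and $t\geq0$.*

*(c) Suppose $E\neq0$ and all eigenvalues are real. With $m=\max m_j$,*
$$\|U(t)\|_{L^2\to L^2}\asymp\langle t\rangle^{m-1/2}\qquad(t\geq0).$$

For smooth flows, part (c) replaces the $L^2$ lower bounds of [8] by the exact rate. Section 8 shows that every finite multiplicity occurs.

### 1.4. Method

Operators conjugating $L$ to multiplication by $u$ appear in Balmforth–Morrison [2] and, as wave operators, in Wei–Zhang–Zhao [15], Masmoudi–Zhao [10] and Li–Zhao [9]. They involve division by a Wronskian $D$, which vanishes at embedded eigenvalues.

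Our starting point is that only the quotient $\beta/D$ is needed, and that $\operatorname{Im}D=\pi\beta$. This quotient is therefore smooth across every zero of finite order, and $W$ is an elliptic pseudodifferential operator. We prove that $W$ is Fredholm by inverting its limits at $y=\pm\infty$, in the spirit of [11]. No resolvent estimate is needed.

We write $\Psi^m$ for the operators whose symbols satisfy $|\partial_z^j\partial_\xi^la|\le C_{jl}\langle\xi\rangle^{m-l}$ on $\mathbb R^2$. We use three standard facts [6, §18.1].

* An operator in $\Psi^m$ maps $H^s$ to $H^{s-m}$, with norm controlled by finitely many $C_{jl}$.
* If $T\in\Psi^m$ and $\chi,\tilde\chi\in C_b^\infty$ have disjoint supports, then $\chi T\tilde\chi\in\Psi^{-\infty}$ (pseudolocality).
* If $T\in\Psi^0$ and $|a|\geq C^{-1}$ for $|\xi|\geq C$, there is $Q\in\Psi^0$ with $QT-I,\ TQ-I\in\Psi^{-\infty}$.

## 2. A singular integral operator

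The constructions in this section, up to and including (2.5), use only $\beta\in C_b^\infty$. The constants are uniform for $\beta$ in bounded subsets of $C_b^\infty$. For functions of $(x,z)$, a prime means $\partial_x$, and $\partial^\gamma$ is a derivative in both variables.

Put
$$B(x,z)=\int_z^{z+x}\beta,\qquad q(x,z)=\frac{u(z+x)-u(z)}{u'(z)}=\int_0^xe^{B(s,z)}ds=x\,\tilde q(x,z).$$
All derivatives of $B$ of positive order are bounded, and $\tilde q=\int_0^1e^{B(\theta x,z)}d\theta$. Hence
$$|\partial^\gamma\tilde q|\le C_\gamma\tilde q,\qquad\text{and}\qquad |q|\ge C^{-1}\max(1,e^B)\ \text{ for }|x|\ge1. \tag{2.1}$$
Also, $|q|$ increases with $|x|$ on each half-line. As in [14], we factor $q$ out of the Rayleigh equation, which becomes
$$(q^2f')'=q^2f. \tag{2.2}$$

**Lemma 2.1.** *Equation (2.2) has a solution $f\in C^\infty(\mathbb R^2)$ with $f(0,z)=1$ and $f'(0,z)=0$. It increases with $|x|$ on each half-line, and for some $\delta>0$,*
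$$|\partial^\gamma f|\le C_\gamma\langle x\rangle^{|\gamma|}f,\qquad C^{-1}e^{2\delta|x|}\le f\le\cosh x.$$

*Proof.* Let $f=\sum_{l\ge0}T^l1$, where
$$Tg(x)=\int_0^x\!\!\int_0^s\frac{q(r)^2}{q(s)^2}g(r)\,dr\,ds=x^2\int_0^1w(\tau,x,z)g(\tau x)\,d\tau,\qquad w=\int_\tau^1\frac{\tau^2\tilde q(\tau x,z)^2}{\theta^2\tilde q(\theta x,z)^2}\,d\theta.$$
We have $0\le w\le1-\tau$ and $|\partial^\gamma w|\le C_\gamma w$. By induction, $T^l1=x^{2l}g_l$ with $0\le g_l\le1/(2l)!$.

The function $g_l$ is an integral, against a positive measure, of the product of the $l$ factors $w(\tau_i,\tau_1\cdots\tau_{i-1}x,z)$. By the Leibniz rule, $|\partial^\gamma g_l|\le C_\gamma l^{|\gamma|}g_l$. Thus
$$|\partial^\gamma T^l1|\le C_\gamma l^{|\gamma|}\max(1,|x|)^{2l}g_l\qquad(l\geq1).$$
So $f$ is smooth, solves (2.2), satisfies $1\le f\le\cosh x$, and has bounded derivatives on $|x|\le1$.

For $|x|\ge1$, the terms with $l\le2|x|$ contribute at most $C\langle x\rangle^{|\gamma|}f$ to $|\partial^\gamma f|$. The remaining terms contribute at most $C\sum_l l^{|\gamma|}(e/4)^{2l}\le C$. Monotonicity follows from $f'=q^{-2}\int_0^xq^2f$.

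For $x\ge1$, (2.1) gives $0<q'/q\le M$ for some $M$, so $f''+2Mf'\ge f$. Choose $\kappa>0$ with $\kappa^{-1}-\kappa=2M$. Then $(f'+f/\kappa)'\ge\kappa(f'+f/\kappa)$, and therefore
$$C^{-1}e^{\kappa x}\le f'+f/\kappa\le C\langle x\rangle f.$$
The case $x\le-1$ is symmetric. Take $\delta=\kappa/3$. ∎

Define a second solution of (2.2), and an operator, by
$$k(x,z)=f(x,z)\int_x^{\pm\infty}\frac{ds}{(qf)^2(s,z)}\quad(\pm x>0),\qquad Kg(z)=\mathrm{p.v.}\!\int k(x,z)g(z+x)\,dx.$$
For $s$ beyond $x$ we have $f(x)(qf)^{-2}(s)\le q(x)^{-2}f(s)^{-1}$. So (2.1) and Lemma 2.1 give
$$|\partial^\gamma k|\le C_\gamma e^{-\delta|x|}q^{-2}\qquad(|x|\ge1). \tag{2.3}$$

By Taylor's formula, $(qf)^{-2}=x^{-2}-\beta(z)x^{-1}+r(x,z)$, where $r$ is smooth and all its derivatives are bounded on $|x|\le2$. Hence
$$k=f\cdot\Big(\frac1x+\beta(z)\log|x|+\nu_\pm(z)-\int_0^xr(s,z)\,ds\Big)\qquad(\pm x>0). \tag{2.4}$$
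Setting $x=\pm1$ shows that the real functions $\nu_\pm$ belong to $C_b^\infty$. Define
$$A=\nu_--\nu_+,\qquad D=A+i\pi\beta,\qquad Z=K+i\pi.$$
If $\beta\equiv b$ is constant, these objects do not depend on $z$, and we write $k_b,K_b,A_b,D_b$. For $b=0$ we have $k_0=e^{-|x|}/x$ and $A_0=2$. Consequently $D_b\ne0$ for every real $b$.

**Lemma 2.2.** *(a) For $0\le\sigma\le2$, the operator $(u')^{-\sigma}K(u')^\sigma$ differs from the Fourier multiplier $2i\arctan\xi$ by an element of $\Psi^{-1}$.*

*(b) Suppose a sequence of functions $\beta$, bounded in $C_b^\infty$, converges locally uniformly to a constant $b$. Then $A(0)\to A_b$, and $k(x,0)\to k_b(x)$ for each $x\ne0$.*

*Proof.* (a) The kernel is $ke^{\sigma B}$. By (2.1), (2.3) and (2.4),
$$ke^{\sigma B}=e^{-|x|}/x+g_1\log|x|+g_2\operatorname{sgn}x+g_3,$$
where the $g_i$ and all their $z$-derivatives are Schwartz in $x$, uniformly in $z$. To get the symbol, integrate against $e^{ix\xi}$. The first term gives $2i\arctan\xi$, and the others give symbols of order $-1$.

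(b) Apply dominated convergence successively to $\tilde q$, the series for $f$, the integral defining $k$, and $\int_0^{\pm1}r$. ∎

Both $k(\cdot,z)$ and $A(z)$ depend only on $\beta(z+\cdot)$. So (b) implies $D(z)\to D_{\beta_\pm}\neq0$ as $z\to\pm\infty$.

Let $\Gamma_z(y)=(qk)(y-z,z)$. This function is positive and continuous, and $\Gamma_z(z)=1$. It decays exponentially with its derivatives. Away from $y=z$ it solves $\Gamma_z-\Gamma_z''=-q''k$. By (2.4),
$$\Gamma_z'(z+x)=\beta(z)\log|x|+\tfrac32\beta(z)+\nu_\pm(z)+o(1)\qquad(x\to0^\pm).$$
Integrating by parts on $|y-z|>\varepsilon$ and letting $\varepsilon\to0$ gives
$$(1-\partial_y^2)\Gamma_z=A(z)\delta_z-\mathrm{p.v.}\,\frac{u''(y)}{u'(z)}\,k(y-z,z). \tag{2.5}$$

**Lemma 2.3.** *For admissible $u$ and $\omega\in\mathcal D(L)$,*
$$L\omega-u\omega=\beta u'G\omega,\qquad KL\omega-uK\omega=Au'G\omega,\qquad ZL\omega-uZ\omega=Du'G\omega. \tag{2.6}$$

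*Proof.* The first identity is the definition of $L$, and the third follows from the other two. For the second we may take $\omega\in C_c^\infty$, which is a core for $L$. With $\psi=G\omega$, (2.5) gives
$$(K(u\omega)-uK\omega)(z)=u'(z)\int\Gamma_z\,\omega\,dy=(Au'\psi)(z)-K(u''\psi)(z).\qquad∎$$

## 3. Embedded eigenvalues

From now on $u$ is admissible. The first lemma is classical.

**Lemma 3.1.** *Let $c\in\mathbb R$, and let $\psi\in H^2$ solve $(u-c)(\psi-\psi'')+u''\psi=0$. If $c\notin u(\mathbb R)$, or if $c=u(y_0)$ and $\psi(y_0)=0$, then $\psi=0$.*

*Proof.* Put $p=u'/(u-c)$. By (2.1), $|p(y)|\le C$ whenever $c\notin u([y-1,y+1])$. Where $u\ne c$, we have $p'+p^2=u''/(u-c)$, and so
$$|\psi'-p\psi|^2+|\psi|^2=\big(\operatorname{Re}(\psi'\bar\psi)-p|\psi|^2\big)'.$$
The bracket on the right tends to $0$ at $\pm\infty$ and, in the second case, at $y_0$. Integrating gives $\psi=0$. ∎

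**Proposition 3.2.** *A real number $c$ is an eigenvalue of $L$ if and only if $c=u(y_0)$ with $D(y_0)=0$. Its eigenspace is one-dimensional. Its algebraic multiplicity equals the order $m\in\{1,2,\dots,\infty\}$ of the zero of $D$, and so is at most the order of the zero of $u''$ at $y_0$. If $m<\infty$ and $e_0$ is an eigenfunction, then $Ze_0$ vanishes at $y_0$ to order exactly $m-1$.*

*Proof.* Let $Le_0=ce_0$ with $e_0\neq0$. By Lemma 3.1, $c=u(y_0)$ and $Ge_0(y_0)\ne0$. So the eigenspace is one-dimensional. Since $e_0=-u''Ge_0/(u-c)$ is in $L^2$, we also have $u''(y_0)=0$.

Now let $y_0$ be any zero of $u''$ and put $c=u(y_0)$. Then $V=u''/(u-c)\in C_b^\infty$. At each end of the line either $|u|\to\infty$ or $u'\to0$, so $V\to0$. Thus $H=1-\partial_y^2+V$ is self-adjoint and Fredholm. For $g\in H^\infty$ and $\omega\in L^2$,
$$(L-c)\omega=g\iff g(y_0)=0\ \text{ and }\ HG\omega=\frac g{u-c}. \tag{3.1}$$
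By elliptic regularity and induction, $E_c\subset H^\infty$. By (2.5), $H\Gamma_{y_0}=A(y_0)\delta_{y_0}$. So if $D(y_0)=0$, then $c$ is an eigenvalue and $\ker H=\mathbb C\Gamma_{y_0}$.

Let $e_0,\dots,e_{d-1}$ be a Jordan chain, so that $(L-c)e_l=e_{l-1}$ with $e_{-1}=0$. Apply (2.6) to $e_l$, multiply by $(u-c)^l$, and sum over $l$. The sums telescope to
$$-(u-c)^de_{d-1}=\beta u'\Phi,\qquad -(u-c)^dKe_{d-1}=Au'\Phi,\qquad \Phi:=\sum_{l<d}(u-c)^lGe_l. \tag{3.2}$$
Since $\Phi(y_0)\ne0$, both $A$ and $\beta$ vanish to order at least $d$. Thus $d\le m$.

Suppose $d<m$. Because $A$ and $\beta$ are real, both vanish to order at least $m$. Then (3.2) gives $e_{d-1}(y_0)=0$ and
$$0=Ke_{d-1}(y_0)=u'(y_0)\int\Gamma_{y_0}\frac{e_{d-1}}{u-c}\,dy.$$
By (3.1) and the Fredholm alternative, the chain can be extended. So the algebraic multiplicity is $m$.

Finally, (3.2) with $d=1$ gives $-(u-c)Ze_0=Du'Ge_0$, which proves the last assertion. ∎

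## 4. The wave operator: proof of Theorem 2

Assume (FM). The zeros of $D$ then have finite order, and $D$ has nonzero limits at infinity. So there are finitely many zeros $y_j$.

Near $y_j$, write $D=(y-y_j)^{m_j}\tilde D$ with $\tilde D$ smooth and nonzero. Then $\beta/D=\operatorname{Im}\tilde D/(\pi\tilde D)$. Therefore
$$\mu:=\beta/D\in C_b^\infty,\qquad\text{and we define}\qquad W:=I-\mu Z.$$
By (2.6), $WL\omega=uW\omega$ on $\mathcal D(L)$. Hence $WU(t)=e^{-itu}W$.

By Lemma 2.2(a), $(u')^{-n}W(u')^n\in\Psi^0$ for $n=0,1,2$. So $W$ is bounded on every $H^s$ and on $X_1$ and $X_2$. Its symbol tends, uniformly in $z$, to $1$ as $\xi\to-\infty$, and to $1-2\pi i\mu=\bar D/D$ as $\xi\to+\infty$. Both limits have modulus one, so $W$ has a parametrix $Q\in\Psi^0$.

**Lemma 4.1.** *Let $n\ge0$ be an integer and $F\in X_n$. Then*
$$\|e^{-itu}F\|_{H^{-n}}\le C\langle t\rangle^{-n}\|F\|_{X_n},$$
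*where $C$ depends only on $n$, $\sup u'$ and the bounds on $\beta$. As $t\to+\infty$,*
$$\|e^{-itu}F\|_{H^{-n-1}}+\|Ze^{-itu}F\|_{H^{-n}}=o(t^{-n}).$$

*Proof.* For $F,g\in C_c^\infty$, integrating by parts $n$ times gives
$$\int e^{-itu}Fg=(it)^{-n}\int e^{-itu}\,\partial(\partial+\beta)\cdots(\partial+(n-1)\beta)\Big(\frac{Fg}{(u')^n}\Big).$$
This proves the first bound for $|t|\ge1$. For $|t|\le1$, use $X_n\subset L^2$.

By the first bound and density, it suffices to prove the second assertion for $F\in C_c^\infty$. Then $\|e^{-itu}F\|_{H^{-n-1}}=O(t^{-n-1})$. Modulo $\Psi^{-1}$, $Z$ is the multiplier $i\pi+2i\arctan\xi$, which is $O(\langle\xi\rangle^{-1})$ for $\xi\le0$. For $\xi\ge0$, the phase $y\xi+tu(y)$ is nonstationary, so the Fourier transform of $e^{-itu}F$ is $O((t+\xi)^{-N})$ for all $N$. Thus $\|Ze^{-itu}F\|_{H^{-n}}=O(t^{-n-1})$. ∎

**Lemma 4.2.** *For each $b\in\mathbb R$, the operator $W_b=I-\frac b{D_b}(K_b+i\pi)$ is invertible on $L^2$.*

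*Proof.* Since $W_0=I$, assume $b\ne0$. The operator $D_bW_b$ is the Fourier multiplier
$$w_b(\xi)=A_b-b\ \mathrm{p.v.}\!\int k_b(x)e^{ix\xi}dx.$$
This is continuous and has the nonzero limits $A_b\mp i\pi b$ at $\pm\infty$. It remains to show that it has no real zero.

On $x>0$, the function $k_b$ is positive, tends to zero, and satisfies $(q^2k_b')'>0$. If $k_b'\ge0$ at some point, then $k_b$ would increase from there on. So $k_b$ is strictly decreasing. In the same way, $-k_b(-x)$ is positive and strictly decreasing for $x>0$. Pairing consecutive half-periods of the sine shows that
$$\operatorname{Im}w_b(\xi)=-b\int_0^\infty\big(k_b(x)-k_b(-x)\big)\sin(x\xi)\,dx\ne0\qquad(\xi\ne0).$$
For $\xi=0$, note that $q''=b+b^2q$. Testing (2.5) against the constant $1$ gives $w_b(0)=(1+b^2)\int qk_b>0$. ∎

**$W$ has finite-dimensional kernel and closed range in $L^2$.** By (2.3) and (2.4),
$$|k(x,z)-k_{\beta_\pm}(x)|\le C(1+|\log|x||)e^{-\delta|x|}.$$
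By Lemma 2.2(b) and dominated convergence, $\int\sup_{\pm z>\varrho}|k(x,z)-k_{\beta_\pm}(x)|\,dx\to0$ as $\varrho\to\infty$. Young's inequality then gives
$$\|\mathbf 1_{\pm y>\varrho}(W-W_{\beta_\pm})\|_{L^2\to L^2}\to0. \tag{4.1}$$

If the claim fails, there are unit vectors $\omega_l\rightharpoonup0$ with $W\omega_l\to0$. Since $I-QW$ is smoothing, Rellich's theorem gives $\omega_l\to0$ in $L^2_{\rm loc}$. Choose $\varrho_l\to\infty$ with $\|\omega_l\|_{L^2(|y|<2\varrho_l)}\to0$, and put $\omega_l^\pm=\mathbf 1_{\pm y>2\varrho_l}\omega_l$.

By (2.3), both $W\omega_l^\pm$ and $W_{\beta_\pm}\omega_l^\pm$ tend to zero in $L^2(\pm y<\varrho_l)$. Together with (4.1) and Lemma 4.2, this yields
$$\|W\omega_l\|^2=\sum_\pm\|W_{\beta_\pm}\omega_l^\pm\|^2+o(1)\ge C^{-1}+o(1),$$
a contradiction.

**$W$ is onto $L^2$.** For $F\in L^2$, Lemma 4.1 gives
$$WU(-t)e^{-itu}F=F-\mu e^{itu}Ze^{-itu}F\to F\qquad(t\to+\infty).$$
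So the range is dense as well as closed.

**The kernel is $E$.** The kernel is finite-dimensional and invariant under $U(t)$. So it lies in $\mathcal D(L)$ and is spanned by generalized eigenvectors. Conversely, $(L-c)^l\omega=0$ implies $(u-c)^lW\omega=0$, and hence $W\omega=0$.

**Other Sobolev spaces.** By ellipticity, $\omega\in H^s$ and $W\omega\in H^\infty$ imply $\omega\in H^\infty$. So $E\subset H^\infty$, and $E$ is the kernel in every $H^s$. Given $F\in H^s$, solve $Wg=(I-WQ)F$ in $L^2$. Then $g\in H^\infty$ and $W(QF+g)=F$. This proves Theorem 2. ∎

## 5. Damping: proof of Theorem 3(a)–(c)

Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing. Choose a basis $\phi_l$ of $E$ and dual functionals $\eta_l\in C_c^\infty$, and put $\Pi\omega=\sum_l\langle\omega,\eta_l\rangle\phi_l$. Let $R$ be the inverse of $W$ restricted to $\ker\Pi$. By Theorem 2, $R$ is bounded on every $H^s$, and
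$$WR=I,\qquad RW=I-\Pi,\qquad R-I=R\mu Z-\Pi. \tag{5.1}$$
Write $F=W\omega_0$ and $v(t)=\Pi\omega(t)$. Then
$$\omega(t)=v(t)+Re^{-itu}F. \tag{5.2}$$
Part (a) now follows from Lemma 4.1.

**Proof of (b).** Let $L_E=L|_E$. The transpose $L^T\eta_l=u\eta_l+G(u''\eta_l)$ lies in $H^\infty$. Testing the equation against $\eta_l$ and using (5.2), we get
$$\dot v+iL_Ev=-i\int h\,e^{-itu}F\,dy,\qquad h(y)=\sum_l(R^TL^T\eta_l)(y)\,\phi_l. \tag{5.3}$$
Here $h\in H^\infty(\mathbb R;E)$, since $R^T$ is bounded on every $H^s$. We construct a decaying solution of (5.3).

Let $h_j$ be the $E_{c_j}$-component of $h$. Choose $\chi_j\in C_c^\infty(I_j)$ equal to $1$ near $y_j$, and put $h^\flat=h-\sum_j\chi_jh_j$. On the support of the $E_c$-component of $h^\flat$, the function $|u-c|$ is bounded below. So $(u-L_E)^{-1}h^\flat$, defined componentwise, belongs to $H^\infty$. The function
$$v^\flat(t)=\int(u-L_E)^{-1}h^\flat\,e^{-itu}F\,dy$$
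solves (5.3) with $h$ replaced by $h^\flat$. It satisfies $|v^\flat(t)|\le C\|e^{-itu}F\|_{H^{-n-1}}$.

Next put $g_j(t)=\int\chi_jh_je^{-itu}F\,dy$. In the variable $u(y)$, this is a Fourier transform. Plancherel's theorem and pseudolocality give, for $s\ge0$,
$$\|\langle t\rangle^sg_j\|_{L^2_t}\le C\|\chi_jF\|_{H^s}\le C\big(\|\omega_0\|_{H^s(I_j)}+\|\omega_0\|_{L^2}\big). \tag{5.4}$$
The function
$$v_j(t)=i\int_t^\infty e^{i(\tau-t)L_E}g_j(\tau)\,d\tau \tag{5.5}$$
solves (5.3) with $h$ replaced by $\chi_jh_j$. Take $s=n+m_j-\frac12$. For $t\geq 0$, the Cauchy–Schwarz inequality gives
$$|v_j(t)|\le C\int_t^\infty\langle\tau\rangle^{m_j-1}|g_j|\,d\tau\le C\langle t\rangle^{-n}\|\langle\tau\rangle^sg_j\|_{L^2(t,\infty)}.$$

So $v_*=v^\flat+\sum_jv_j$ solves (5.3). It is bounded by $C\langle t\rangle^{-n}\|\omega_0\|_{Y_n}$, and it is $o(t^{-n})$. Define $P\omega_0=v(0)-v_*(0)$. Then
$$\tilde\omega(t):=U(t)(\omega_0-P\omega_0)=v_*(t)+Re^{-itu}F,$$
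which proves (b).

**Proof of (c).** By (5.1) and Lemma 4.1,
$$\|\tilde\omega(t)-e^{-itu}F\|_{H^{-l}}=o(t^{-l}),\qquad0\le l\le n. \tag{5.6}$$
So we may replace $\tilde\psi$ by $G(e^{-itu}F)$. By Lemma 4.1 and density in $X_n$, we may then take $F\in C_c^\infty$. In that case
$$(1-\partial_y^2)\frac{e^{-itu}F}{t^2(u')^2}=e^{-itu}\big(F+t^{-1}F_1+t^{-2}F_2\big)$$
with fixed $F_1,F_2\in C_c^\infty$. Hence $G(e^{-itu}F)-t^{-2}e^{-itu}F/(u')^2$ is $O(t^{-3})$ in $L^2$ and $O(t^{-2})$ in $H^1$. All the limits in (c) follow. They vanish only if $\omega_0\in\ker W=E$. ∎

The neutral components of $P$ can be computed directly from the data.

**Proposition 5.1.** *Let $J_j\omega=\big(\partial^lZ\omega(y_j)\big)_{0\le l<m_j}$. For $\omega_0\in Y_1$, the $E_{c_j}$-component of $P\omega_0$ is the unique $e\in E_{c_j}$ with $J_je=J_j\omega_0$.*

*Proof.* First let $\omega_0\in C_c^\infty$. By (2.6),
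$$\partial_t(e^{itu}Z\tilde\omega)=-iDu'e^{itu}\tilde\psi.$$
By (5.6) and Lemma 4.1, $Z\tilde\omega(t)\to0$ in $L^2$. By Theorem 3(b), $\tilde\psi\in L^1((0,\infty);L^2)$. Integrating in time shows that $Z\tilde\omega(0)/D\in L^2$. Since $Z\tilde\omega(0)$ is smooth, it vanishes to order at least $m_j$ at $y_j$. That is, $J_jP\omega_0=J_j\omega_0$.

Truncation and mollification approximate any $\omega_0\in Y_1$ in $X_1$, and in $H^{m_j+1/2}$ near each $\operatorname{supp}\chi_j$. Both $P$ and $J_j$ are continuous for this convergence, so the identity extends to $Y_1$.

By (2.6), $J_j$ intertwines $L_E$ with multiplication by $u$ on Taylor jets at $y_j$. The only eigenvalue of that multiplication is $c_j$. So $J_j$ vanishes on $E_c$ for $c\ne c_j$. Its kernel in $E_{c_j}$ is $L$-invariant and, by Proposition 3.2, contains no eigenfunction. That kernel is therefore trivial. ∎

## 6. Sharpness: proof of Theorem 4

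Fix $j$. Write $m=m_j$, and let $N=L_E-c_j$ on $E_{c_j}$. We first show that the neutral modes are always coupled to the continuous spectrum.

**Lemma 6.1.** $N^{m-1}h_j(y_j)\ne0$.

*Proof.* Let $e_0$ be an eigenfunction at $c_j$. Define a linear form $\Lambda\ne0$ on $E$ by $N^{m-1}e=\Lambda(e)e_0$ on $E_{c_j}$, and by $\Lambda=0$ on the other $E_c$. Then $\Lambda L_E=c_j\Lambda$.

Suppose that $\Lambda h(y_j)=0$. Then $\Lambda h/(u-c_j)\in L^2$. So the formula
$$\langle\omega,\eta\rangle=\Lambda\Pi\omega-\int\frac{\Lambda h}{u-c_j}\,W\omega\,dy$$
defines $\eta\in L^2$. It is nonzero, because it restricts to $\Lambda$ on $E$.

By (5.3), $\frac d{dt}\langle\omega(t),\eta\rangle=-ic_j\langle\omega(t),\eta\rangle$ for every solution. Hence $(u-c_j)\eta+G(u''\eta)=0$. So $\varphi=(u-c_j)\eta$ lies in $H^2$ and solves the equation in Lemma 3.1. Since $\eta\in L^2$, we have $\varphi(y_j)=0$. Thus $\varphi=0$, a contradiction. ∎

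**Proof of (a).** Let $p=m-1+\sigma$. The function $F_*=\chi_j(u-c_j)_+^p$ lies in $H^s$ for all $s<p+\frac12$. Put $\omega_0=\chi_jRF_*$.

The operator $R-Q=(I-QW)R$ is smoothing. By pseudolocality, $\omega_0$ has the stated regularity and $(1-\chi_j)RF_*\in H^\infty$. Hence $F=W\omega_0$ satisfies $F-F_*\in H^\infty$.

By pseudolocality of $(u')^{-2}W(u')^2$, the function $F$ agrees with an element of $X_2$ outside any neighbourhood of $y_j$. So the $E_{c_j}$-component of $v^\flat$ is $O(t^{-2})$.

For $\phi\in C_c^\infty$ and $p>0$, the endpoint expansion [4, §2.8] reads
$$\int_0^\infty x^p\phi(x)e^{-itx}dx=\kappa_p\,\phi(0)\,t^{-p-1}+O(t^{-p-2}),\qquad\kappa_p\neq0.$$
It gives
$$g_j(t)=e^{-ic_jt}\Big(\kappa_p\,t^{-p-1}\frac{h_j(y_j)}{u'(y_j)}+O(t^{-p-2})\Big).$$
So (5.5) converges absolutely, and for some $\kappa\neq0$,
$$v_j(t)=\kappa\, e^{-ic_jt}t^{-\sigma}N^{m-1}h_j(y_j)+O(t^{-\sigma-1}).$$

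For any $e\in E$, the $E_{c_j}$-component of $\Pi U(t)(\omega_0-e)$ equals
$$v_j(t)+O(t^{-2})+e^{-ic_jt}e^{-itN}e'$$
for some $e'\in E_{c_j}$. The polynomial $e^{-itN}e'$ is either zero or bounded away from zero for large $t$. Since $\Pi$ is bounded on $H^{-2}$, Lemma 6.1 proves (a).

**Proof of (b).** We have $\|e^{-itu}W\omega_0\|_{H^{-n}}\le C\operatorname{dist}_{H^{-n}}(\omega(t),E)$. By the limit computed in the proof of Theorem 3(c), the proposed estimate would imply
$$\|W\omega_0/(u')^n\|_{L^2}\le C\|\omega_0/(u')^\rho\|_{H^s}.$$
Choose $z_l$ tending to $+\infty$ or to $-\infty$ with $u'(z_l)\to0$. Take $\omega_0=g(\cdot-z_l)$ with $0\ne g\in C_c^\infty$.

By (4.1) and Lemma 4.2, $(W\omega_0)(z_l+\cdot)\to W_{\beta_\pm}g\ne0$ in $L^2_{\rm loc}$. Also $u'(z_l+\cdot)\asymp u'(z_l)$ on compact sets. We obtain $u'(z_l)^{-n}\le Cu'(z_l)^{-\rho}$, which is false for large $l$.

**Proof of (c).** By Duhamel's formula,
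$$v(t)=v^\flat(t)+e^{-itL_E}\big(v(0)-v^\flat(0)\big)-i\sum_j\int_0^te^{-i(t-\tau)L_E}g_j(\tau)\,d\tau.$$
The upper bound follows from (5.2), from (5.4) with $s=0$, and from the Cauchy–Schwarz inequality.

For the lower bound, choose $j$ with $m_j$ maximal. Let $t\geq1$, $F=\mathbf 1_{|y-y_j|<\varepsilon/t}$ and $\omega_0=RF$. Then $v(0)=0$ and $\|\omega_0\|_{L^2}\le Ct^{-1/2}$. For $0\le\tau\le t$,
$$\int h_je^{-i\tau u}F\,dy=\frac{2\varepsilon}te^{-ic_j\tau}\big(h_j(y_j)+O(\varepsilon)\big).$$
By (5.3), the $E_{c_j}$-component of $v(t)$ has norm at least
$$\frac{2\varepsilon}t\Big(\frac{t^m}{m!}|N^{m-1}h_j(y_j)|-C\varepsilon t^m-Ct^{m-1}\Big).$$
Fix $\varepsilon$ small. By Lemma 6.1, this is at least $C^{-1}t^{m-1}$ for large $t$. For bounded $t$, use $\|U(t)\|\geq1$. ∎

## 7. Large wave numbers and the hyperbolic tangent

**Proof of Theorem 3(d).** The flow $u_\alpha$ has $\sup u_\alpha'=\sup u'$, and its coefficient $\alpha^{-1}\beta(\cdot/\alpha)$ tends to zero in $C_b^\infty$. Applying Lemma 2.2(b) to arbitrary translates shows that $D\to2$ uniformly as $\alpha\to\infty$. So there are no real eigenvalues for large $\alpha$.

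Since $D$ stays bounded in $C_b^\infty$, we also have $\mu\to0$ in $C_b^\infty$. By Lemma 2.2(a), for large $\alpha$ we get $\|W-I\|\le\frac12$ on $H^{-n}$ and on $X_n$, for $n=0,1,2$. Thus $E=0$, and Lemma 4.1 gives (a) with a uniform constant. ∎

**Proof of Theorem 1.** For $u=\tanh y$ we have $\beta=-2u$, and $u''$ has a single zero, which is simple. By Proposition 3.2, (FM) holds for every $\alpha$. The only possible real eigenvalue is $0$, with multiplicity one.

Let $\alpha\ge1$, and let $\psi\neq0$ be the stream function of an eigenfunction with wave speed $c$. Then
$$(\alpha^2-\partial_y^2-2u')\psi=\frac{2cu'}{u-c}\,\psi.$$
The quadratic form of the left side is
$$\mathcal Q=\|\psi'+u\psi\|_{L^2}^2+(\alpha^2-1)\|\psi\|_{L^2}^2\ge0.$$
If $c\notin\mathbb R$, put $w=2u'|\psi|^2/|u-c|^2$, so that $\mathcal Q=\int(cu-|c|^2)w$. Taking imaginary parts gives $\int uw=0$. Then $\mathcal Q<0$, which is impossible.

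If $c=0$, then $\mathcal Q=0$, so $\alpha=1$ and $\psi\in\mathbb C\operatorname{sech}$. Thus $E=0$ for $\alpha>1$. For $\alpha=1$, the space $E$ is spanned by $e_0=2\operatorname{sech}^3$, and $Ge_0=\operatorname{sech}$.

For $\alpha=1$ we therefore have $\Gamma_0=\operatorname{sech}$ and $k(x,0)=1/\sinh x$. Hence $Z\omega_0(0)=a_0+i\pi b_0$ and $Ze_0(0)=2\pi i$. Proposition 5.1 gives $P\omega_0=\lambda e_0$. Now (1.3) and the statement about the limit follow from Theorem 3(b) and (c). Sharpness follows from Theorem 4(a) and (b).

For $\alpha\ge2$, apply Theorem 3(a) and (d) to $u_\alpha$ and undo the scaling. This gives (1.4). ∎

## 8. Every multiplicity occurs

Flows with a multiple embedded eigenvalue are constructed in [8]. The thin-defect scaling of [1] gives any prescribed multiplicity.

**Proposition 8.1.** *For every $m\ge1$ there is an admissible flow with $u''\in C_c^\infty$ that satisfies (FM) and has an embedded eigenvalue of multiplicity exactly $m$.*

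*Proof.* Consider functions $\phi$ that vanish outside $(1,2)$ and equal a real polynomial times $e^{-1/((Y-1)(2-Y))}$ inside. The functions
$$(Y-1)^{-1},\quad(Y-2)^{-1},\quad Y^{-1},\ \dots,\ Y^{-m-1}$$
are linearly independent, so the integrals of $\phi$ against them can be prescribed. Choose $\phi_\theta$, affine in $\theta\in\mathbb R^m$, so that
$$\mathcal A(\zeta)=2+\int\frac{\phi_\theta(Y)}{Y-\zeta}\,dY$$
satisfies $\mathcal A(1)=\mathcal A(2)=2$ and $\mathcal A(\zeta)=\sum_{l<m}\theta_l\zeta^l+\zeta^m+O(\zeta^{m+1})$.

Let $\Phi_\theta''=\phi_\theta$, with $\Phi_\theta=0$ for $Y\le1$. Put $u(y)=y+\varepsilon^2\Phi_\theta(y/\varepsilon)$. This flow is admissible for bounded $\theta$ and small $\varepsilon>0$.

For $z=\varepsilon\zeta\le\varepsilon$, we have $\Gamma_z(y)=e^{y-z}$ on $y<z$. Hence $D(z)=A(z)=1+p(\zeta)$, where $p(Y)=-(\Gamma_z'/\Gamma_z)(\varepsilon Y)$, for $Y>\zeta$, solves
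$$\frac{dp}{dY}=\varepsilon(p^2-1)-\frac{\phi_\theta(Y)}{Y+\varepsilon\Phi_\theta(Y)-\zeta},\qquad p(2)=1.$$
So $A(\varepsilon\zeta)$ extends smoothly in $(\varepsilon,\theta,\zeta)$ to a neighbourhood of the origin, and equals $\mathcal A(\zeta)$ at $\varepsilon=0$. The implicit function theorem gives $\theta(\varepsilon)\to0$ for which $D$ has a zero of order exactly $m$ at $z=0$.

It remains to check that all zeros of $D$ have finite order.

* The equation for $p$ at $\zeta=1$, and its mirror image at $\zeta=2$, show that $A(\varepsilon)$ and $A(2\varepsilon)$ tend to $2$.
* On $(\varepsilon,2\varepsilon)$, the function $u''$ is analytic and not identically zero.
* On each of the half-lines $z<\varepsilon$ and $z>2\varepsilon$, the compactly supported potential $u''/(u-u(z))$ depends analytically on $z$. So $A$ is analytic there. It is not identically zero, since it tends to $2$ at infinity.

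Proposition 3.2 completes the proof. ∎
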